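\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pass}{\mathrm{pass}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof that Optimal Framing Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In information design with framing, a sender chooses the prior belief with which a receiver interprets her signals. D\"utting et al.\ proved that, when the signaling scheme is fixed, this problem has no additive FPTAS unless P $=$ NP, even if every prior can be induced. Their proof simulates a family of Bayesian Stackelberg games. We give a direct proof that uses only the NP-hardness of Independent Set. The signal is a noisy report of a random vertex, the receiver may bet on one endpoint of an edge against the other, and the sender wants him not to bet. Her optimal utility is exactly the independence number divided by the number of vertices. Together with known inapproximability results, this identity also excludes an additive PTAS. We add a short proof of the companion theorem that the sender's utility is locally Lipschitz in the induced prior when she can also choose the signaling scheme.
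\end{abstract}

\section{Introduction}

A decision maker's response to evidence depends on what he believed before seeing it. Bayesian persuasion \citep{KG11} takes this prior belief as given and lets a \emph{sender} design the evidence shown to a \emph{receiver}. Motivated by the framing effects of \citet{TK81}, and by the use of language models to predict them, \citet{DHL25} let the sender influence the receiver's prior as well. Their central negative result is that choosing the best prior for a fixed signaling scheme is computationally hard. This paper gives an elementary explanation of that result.

A small example contains the whole idea. One of three horses, in lanes $1,2,3$, will win a race, and all three are equally likely to do so. A gambler hears a tip, which multiplies the odds of the named horse by $4$. He may then back one horse against a horse in an adjacent lane, on terms that are profitable only if he thinks the first is more than $3$ times as likely to win. A friend wants to keep him from betting. With the correct prior he bets after every tip. Suppose she instead talks him into a prior proportional to $(1,2,1)$. The three tips now lead to posteriors proportional to
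\[
(4,2,1), \qquad (1,8,1), \qquad (1,2,4),
\]
so he abstains after tips $1$ and $3$. To neutralize a tip, she must make that horse seem less likely beforehand than each of its neighbors, and she cannot do this for two adjacent horses. Replacing the three lanes by an arbitrary connected graph proves the theorem.

\subsection{Summary of Our Contributions}

\textbf{Framing-Only Optimization:} Our main contribution is a new proof of \citep[Theorem~1]{DHL25}, restated below as Theorem~\ref{thm:hard}. The original proof starts from the hard Bayesian Stackelberg games of \citet{CS06}. It simulates them with three kinds of states, two auxiliary actions and four penalty constants, and uses three lemmas to show that optimal solutions respect the simulation. It then returns to the underlying reduction from Independent Set to extract an approximation gap. Our proof (Section~\ref{sec:framing}) has no intermediate game and no penalties. It adds two inequalities for the upper bound and exhibits one prior for the lower bound. The instances satisfy all regularity assumptions of the model, and they give stronger inapproximability bounds without modification (Corollary~\ref{cor:apx}).

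\textbf{Joint Optimization:} D\"utting et al.\ contrast this hardness with the case in which the sender also designs the signaling scheme, where her utility is locally Lipschitz in the induced prior \citep[Theorem~2]{DHL25}. Section~\ref{sec:joint} proves this by a single rescaling of the scheme. The resulting Lipschitz constant does not depend on the receiver's utility function.

\subsection{Related Work}

\textbf{Hardness of optimizing over the simplex.}
The closest work is \citep{DHL25}, which is the source of the model and of both theorems, and contains the only earlier proof of Theorem~\ref{thm:hard} that we know. Independent Set is a standard starting point in this area. It underlies the games of \citet{CS06} used in that proof, and \citet{LCM09} give inapproximability results for Bayesian Stackelberg games. \citet{CCD15} reduce Independent Set to problems of choosing a distribution, ruling out additive approximation schemes. These results do not apply to framing as they stand, because a signal cannot change the receiver's payoffs in the way that a follower's type can: it only reweights the states. What we add is a construction in which this reweighting itself creates the conflict between adjacent vertices.

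\textbf{Persuasion under a perturbed prior.}
The continuity proof in \citep{DHL25} follows the robustification method of \citet{ZIX21} (see also \citet{LL24}), which moves each posterior toward a belief where the recommended action is strictly optimal. Our proof combines two other known ideas. One is reweighting by the ratio of two priors, as in \citet{AC16}. The other is mixing a scheme with recommendations of the receiver's best action, as in \citet{CL23}.

\section{Model: Framing as the Choice of a Prior}\label{sec:model}

\paragraph{Signaling and Framing.}
We use the model of \citep{DHL25}. There are finite sets of states $\Omega$, actions $\A$ and signals $\Ss$. The sender (she) and the receiver (he) have utility functions $u(a,\omega)$ and $v(a,\omega)$, respectively. The state is drawn from $\mu_0\in\Delta(\Omega)$, and a signaling scheme $\pi$ sends signal $s$ in state $\omega$ with probability $\pi(s|\omega)$. By choosing a framing, the sender selects the receiver's prior $\mu$ from a convex set $B\subseteq\Delta(\Omega)$ of inducible beliefs.

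The model has three \emph{regularity} assumptions: $\mu_0$ has full support, $u$ and $v$ take values in $[0,1]$, and each action is \emph{strictly inducible}, meaning that it is the receiver's unique best response to some belief.

\paragraph{Sender-Receiver Interaction.}
After signal $s$, the receiver updates $\mu$ by Bayes' rule and takes an action
\[
a^*_{\mu,s}\in\argmax_{a\in\A}\sum_{\omega\in\Omega}\mu(\omega)\pi(s|\omega)v(a,\omega),
\]
with ties resolved in the sender's favor. The sender evaluates the outcome under the true prior:
\[
U_\pi(\mu)=\sum_{\omega\in\Omega}\sum_{s\in\Ss}\mu_0(\omega)\pi(s|\omega)\,u(a^*_{\mu,s},\omega).
\]

\begin{definition}[Continuous Framing-Only Problem]
Given an instance $\I=(\mu_0,u,v,\pi)$ with rational entries, the task is to find $\mu\in B$ attaining $\OPT=\max_{\mu\in B}U_\pi(\mu)$. An algorithm has \emph{additive error} $\eps$ if it returns $\mu\in B$ with $U_\pi(\mu)\ge\OPT-\eps$. An \emph{additive FPTAS} achieves any given error $\eps>0$ in time polynomial in $1/\eps$ and the size of $\I$.
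\end{definition}

\section{Framing-Only Optimization}\label{sec:framing}

\subsection{A Direct Reduction from Independent Set}

Write $\alpha(G)$ for the largest size of an independent set in a graph $G$. Computing $\alpha(G)$ is NP-hard \citep{Karp72}. This remains true for connected graphs, since adding a vertex adjacent to all others does not change $\alpha(G)$.

\begin{theorem}[NP-hardness]\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, the continuous framing-only problem has no additive FPTAS, even when $B=\Delta(\Omega)$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices. We build the following instance in polynomial time.
\begin{itemize}
\item The states and signals are the vertices, and $\mu_0$ is uniform. Set $\pi(s|\omega)=\frac{4}{n+3}$ if $s=\omega$, and $\pi(s|\omega)=\frac{1}{n+3}$ otherwise. By symmetry, each signal is sent with probability $1/n$.
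\item The receiver can \emph{pass}, which pays him $\frac34$ in every state. For each ordered pair of adjacent vertices he also has a \emph{bet} $(i,j)$, which pays him $1$ in state $i$, $0$ in state $j$, and $\frac34$ in all other states.
\item The sender gets $1$ if the receiver passes and $0$ if he bets.
\end{itemize}
At a belief $q$, the bet $(i,j)$ gains $\frac14\big(q(i)-3q(j)\big)$ over passing. Hence passing is the unique best response to the uniform belief, and $(i,j)$ is the unique best response to the belief proportional to $2$ at $i$, $0$ at $j$ and $1$ elsewhere. The instance is therefore regular.

Under any prior $\mu$, the posterior after signal $s$ is proportional to the nonzero vector $w_s$ obtained from $\mu$ by multiplying coordinate $s$ by $4$. So the receiver passes after $s$ exactly when
\begin{equation}\label{eq:pass}
w_s(i)\le 3\,w_s(j)\qquad\text{for all ordered pairs $(i,j)$ of adjacent vertices.}
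\end{equation}
Let $P(\mu)$ be the set of signals satisfying \eqref{eq:pass}. Then $U_\pi(\mu)=|P(\mu)|/n$.

\medskip\noindent\textbf{Every $P(\mu)$ is independent.}
Suppose that $s,t\in P(\mu)$ are adjacent. Then \eqref{eq:pass} gives
\[
4\mu(s)\le3\mu(t)\qquad\text{and}\qquad4\mu(t)\le3\mu(s).
\]
Adding these shows that $\mu(s)=\mu(t)=0$, so $w_s$ vanishes at $s$. By \eqref{eq:pass}, if $w_s$ vanishes at a vertex, it vanishes at all its neighbors. As $G$ is connected, $w_s=0$, a contradiction.

\medskip\noindent\textbf{Every independent set $I$ lies in some $P(\mu)$.}
Take $\mu$ proportional to $1$ on $I$ and $2$ outside $I$. For $s\in I$, the entries of $w_s$, on the same scale, are $1$ or $4$ on $I$ and $2$ outside $I$. Every edge has an endpoint outside $I$, so adjacent entries differ by a factor of at most $2$. Thus \eqref{eq:pass} holds strictly, and $s\in P(\mu)$.

\medskip
Together, these two facts give
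\begin{equation}\label{eq:opt}
\OPT=\alpha(G)/n.
\end{equation}
An additive FPTAS run with $\eps=\frac1{3n}$ would return, in polynomial time, a prior $\mu$ with $\alpha(G)-\frac13\le|P(\mu)|\le\alpha(G)$. Counting the signals that satisfy \eqref{eq:pass} would then give $\alpha(G)$.
\end{proof}

\subsection{Consequences of the Reduction}

By \eqref{eq:opt}, it is also NP-hard to estimate the number $\OPT$ to within $\frac1{3n}$. The tie-breaking rule is immaterial: under any rule $U_\pi(\mu)\le|P(\mu)|/n$, and the prior built from $I$ makes passing strictly optimal after every signal in $I$. Finally, since \eqref{eq:opt} is an equality, known approximation gaps for Independent Set carry over. The details are in Appendix~\ref{app:framing}.

\begin{corollary}[Inapproximability]\label{cor:apx}
Fix $\eps\in(0,\frac1{24})$ and $\delta\in(0,1)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for the continuous framing-only problem has additive error $\eps$, and none guarantees utility $\OPT/|\Omega|^{1-\delta}$. This holds even when $B=\Delta(\Omega)$, the prior $\mu_0$ is uniform, and the sender's utility does not depend on the state.
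\end{corollary}

\section{Framing-Signaling Joint Optimization}\label{sec:joint}

Suppose now that the sender also chooses the signaling scheme. As in \citep{DHL25}, her utility from inducing the prior $\mu$ is the value of a linear program over obedient action recommendations:
\begin{align}
U^*(\mu)=\max_{\pi:\Omega\to\Delta(\A)}\ &\sum_{\omega\in\Omega}\sum_{a\in\A}\mu_0(\omega)\pi(a|\omega)u(a,\omega)\nonumber\\
\text{s.t.}\quad&\sum_{\omega\in\Omega}\mu(\omega)\pi(a|\omega)\big[v(a,\omega)-v(a',\omega)\big]\ge0\qquad\forall a,a'\in\A.\label{eq:obey}
\end{align}
Choose $b(\omega)\in\argmax_a v(a,\omega)$ for each state. Always recommending $b(\omega)$ is feasible, so $U^*(\mu)$ is well defined and lies in $[0,1]$.

The constraints \eqref{eq:obey} are homogeneous in the products $\mu(\omega)\pi(a|\omega)$. When the prior changes, we can keep these products fixed up to a common factor, and use the leftover probability to recommend $b(\omega)$.

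\begin{theorem}[Lipschitz sender utility]\label{thm:cont}
If all entries of $\mu,\mu'\in\Delta(\Omega)$ are at least $p>0$, then
\[
|U^*(\mu)-U^*(\mu')|\le\|\mu-\mu'\|_1/p.
\]
In particular, $U^*$ is locally Lipschitz on the interior of $\Delta(\Omega)$.
\end{theorem}

\begin{proof}
Let $t=\min_\omega\mu'(\omega)/\mu(\omega)$ and $t'=\min_\omega\mu(\omega)/\mu'(\omega)$, both of which lie in $(0,1]$. Put $\rho(\omega)=t\mu(\omega)/\mu'(\omega)$, so that $tt'\le\rho(\omega)\le1$. Let $\pi$ be optimal for $\mu$. Define $\pi'$ to follow $\pi$ with probability $\rho(\omega)$ in state $\omega$, and otherwise to recommend $b(\omega)$. Then
\[
\mu'(\omega)\pi'(a|\omega)=t\,\mu(\omega)\pi(a|\omega)+\mu'(\omega)\big(1-\rho(\omega)\big)\one[a=b(\omega)].
\]
Multiply by $v(a,\omega)-v(a',\omega)$ and sum over $\omega$. The first term contributes a nonnegative amount by \eqref{eq:obey}, and so does the second by the choice of $b$. Thus $\pi'$ is feasible for $\mu'$. Since $\pi'\ge tt'\pi$ entrywise and $u\ge0$, we have $U^*(\mu')\ge tt'\,U^*(\mu)$. Therefore
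\[
U^*(\mu)-U^*(\mu')\le1-tt'\le(1-t)+(1-t')\le\frac{2\|\mu-\mu'\|_\infty}{p}\le\frac{\|\mu-\mu'\|_1}{p},
\]
where the last step holds because the entries of $\mu-\mu'$ sum to zero. Exchanging $\mu$ and $\mu'$ completes the proof.
\end{proof}

\section{Discussion}

Both proofs rest on the fact that the receiver responds only to the product of prior and likelihood. If the likelihoods are fixed, one prior must serve every signal, and the demands of different signals can conflict along the edges of any connected graph. If the sender controls the likelihoods, she can use them to cancel a small change in the prior.

The longer arguments in \citep{DHL25} have by-products beyond the two theorem statements: an explicit simulation of a class of Bayesian Stackelberg games, and a single scheme that is obedient for all nearby priors. We do not reproduce these. We also note that Corollary~\ref{cor:apx} concerns a receiver who best responds exactly, whereas the quasi-polynomial-time scheme for joint optimization in \citep{DHL25} allows approximate obedience. Our results do not settle the complexity of exact joint optimization.

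\appendix
\section{Omitted Proofs in Section~\ref{sec:framing}}\label{app:framing}

\subsection{Proof of Corollary~\ref{cor:apx}}

We use two published results, neither of which is needed for Theorem~\ref{thm:hard}. For every fixed $\eta\in(0,\frac18)$:
\begin{itemize}
\item it is NP-hard to distinguish satisfiable CNF formulas with exactly three literals per clause from those in which no assignment satisfies more than a $\frac78+\eta$ fraction of the clauses \citep{Has01};
\item it is NP-hard to approximate the clique number, and hence by complementation the independence number, of an $N$-vertex graph within a factor $N^{1-\eta}$ \citep{Zuc07}.
\end{itemize}

For the additive bound, take such a formula with $m$ clauses and apply the standard construction of \citep{Karp72}, in complemented form. There is one vertex for each occurrence of a literal, and two occurrences are adjacent if they share a clause or negate each other. An independent set is a consistent choice of literals from distinct clauses, so the independence number is the largest number of simultaneously satisfiable clauses. Add a vertex adjacent to all others. By \eqref{eq:opt}, the two cases give
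\[
\OPT=\frac{m}{3m+1}\qquad\text{and}\qquad\OPT\le\frac{(\frac78+\eta)m}{3m+1}.
\]
Fix $\eta$ with $(\frac18-\eta)/3>\eps$. The gap exceeds $\eps$ for all sufficiently large $m$, and smaller formulas can be solved by enumeration. Since $U_\pi(\mu)$ can be evaluated in polynomial time, an algorithm with additive error $\eps$ would distinguish the two cases.

For the multiplicative bound, take a graph $G$ with $N$ vertices and add a vertex adjacent to all others. A prior $\mu$ with utility at least $\OPT/(N+1)^{1-\delta}$ satisfies
\[
\alpha(G)/(N+1)^{1-\delta}\le|P(\mu)|\le\alpha(G).
\]
For any fixed $\eta<\min\{\delta,\frac18\}$ and all sufficiently large $N$, this approximates $\alpha(G)$ within a factor $N^{1-\eta}$. \qed

\end{document}
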